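\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Grb}{\overline{\mathrm{Gr}}}
\newcommand{\Flb}{\overline{\mathrm{Fl}}}
\newcommand{\rk}{\mathrm{k}}
\newcommand{\Wa}{W_{\mathrm{aff}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The refined coherence conjecture via Demazure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

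\begin{abstract}
Hong and Yu upgraded Zhu's coherence theorem from an equality of dimensions to an isomorphism of representations. We deduce their theorem, including the twisted and non-simply-connected cases, from the Demazure character formula for unions of Schubert varieties. The argument is an elementary computation in a skew group ring of the affine Weyl group. It uses neither Zhu's theorem, which it reproves, nor any degeneration. It also weakens the hypothesis on the characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pappas and Rapoport \cite{PR} conjectured that a spherical Schubert variety has the same Hilbert function as a certain union of Schubert varieties in a partial affine flag variety. Zhu \cite{Zhu} proved this, and Hong and Yu \cite{HY} showed that the equality holds equivariantly. The purpose of this paper is to give a short algebraic proof of the equivariant statement.

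We begin with the simplest setting. Let $G$ be simple and simply-connected over an algebraically closed field $\rk$ of characteristic $p\geq0$, with maximal torus $T$ and Weyl group $W$. A nonempty set $Y$ of affine Dynkin nodes determines a partial affine flag variety $\Fl_Y$. A dominant coweight $\mu$ determines a Schubert variety $\Grb_{G,\mu}$ in the affine Grassmannian, and a union of Iwahori Schubert varieties
\[
\mc A_Y(\mu)=\bigcup_{v\in W}\Flb_{Y,v(\mu)}\subset\Fl_Y .
\]
Let $\Lambda=\sum_{i\in Y}n_i\Lambda_i$, with all $n_i>0$, have level $c$ and restriction $\lambda$ to $T$. Write $\ms L(\Lambda)$ for its line bundle on $\Fl_Y$, and $L$ for the level one line bundle on $\Gr_G$.

\begin{thm}\label{thm_intro}
The $T$-modules $H^0(\mc A_Y(\mu),\ms L(\Lambda))$ and $H^0(\Grb_{G,\mu},L^c)\otimes\rk_{-\lambda}$ are isomorphic. If $p=0$, they are isomorphic as modules over the standard Levi subgroup whose simple roots are the finite simple roots outside $Y$.
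\end{thm}

The general form, for any simple $G$ with a diagram automorphism $\tau$ of order $r$, is Theorem \ref{thm_main}. It contains the main theorem \cite[Theorem 3.5]{HY} of Hong and Yu. They assume that $p$ does not divide $r\cdot\gcd\{a_i\mid i\in Y\}$, where the $a_i$ are the Kac labels. We replace this assumption by $p\nmid r$.

The proof in \cite{HY} constructs equivariant line bundles on the global affine Grassmannian of a Bruhat--Tits group scheme. It then invokes Zhu's theorem that the global Schubert variety has special fiber $\mc A_Y(\mu)$ as a scheme. Zhu's proof uses nearby cycles and a Frobenius splitting of the whole family. The shorter proof of Gleason and Louren\c co \cite{GL} also uses the family and its nearby cycles. We need none of this. Our only geometric input is the classical cohomology of Schubert varieties (Theorem \ref{thm_classical}), which was available when the conjecture was posed. The results of \cite[Section 4]{HY} on the global jet group are neither used nor reproved.

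The proof has three steps. In Section \ref{sec_char} we write the character of $H^0(\mc A_Y(\mu),\ms L(\Lambda))^\vee$ as $Z(\Lambda)$, where $Z$ is a combination of Demazure operators that does not depend on $Y$ or $\Lambda$. In Section \ref{sec_central} we show that, once loop rotation is forgotten, $Z$ is a linear combination of \emph{translations}. A translation multiplies $e^\lambda$ by a factor depending only on the level, so this already proves the untwisted case. In Section \ref{sec_fold} we characterize the twisted operator $Z$ by four properties of its coefficients. These properties survive restriction from $T$ to its $\tau$-fixed subtorus, and this gives the twisted case. Section \ref{sec_op} contains the preliminaries, Section \ref{sec_app} restates the result for Demazure modules, and Appendix \ref{sec_ex} gives two examples.

Several ingredients come from earlier work. The ring in which we compute is that of Kostant and Kumar \cite{KK}, in the small torus form of Peterson and of Lam, Schilling and Shimozono \cite{LSS}. In the language of \cite{LSS}, the second step places $Z$ in the $K$-Peterson subalgebra, and the projection $\pr$ used in that step comes from the same theory. That the sum over an admissible set is central in the affine $0$-Hecke algebra is known from work of Vign\'eras and Ollivier \cite{Vi,Ol}; see also \cite{Ca}. Fourier and Littelmann \cite{FL} used Demazure operators modulo $\delta$ to factor affine Demazure characters. At certain special vertices, twisted and untwisted Demazure modules were compared by Fourier--Kus \cite{FK} and Kus--Venkatesh \cite{KV}, using current algebras and $Q$-systems. The characterization in the third step is in the spirit of the degree conditions for stable envelopes \cite{Ok}, and the factors $U_\nu$ in it resemble those in the abelianization of Coulomb branches \cite{BFN}.

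\section{Demazure operators revisited}\label{sec_op}

We fix notation in Section \ref{sec_not}, mostly as in \cite{HY}, and prove three elementary lemmas in Section \ref{sec_ring}.

\subsection{Notations}\label{sec_not}
Let $G$ be a simple algebraic group over $\rk$ with a pinning and maximal torus $T$. Let $\tau$ be a diagram automorphism of order $r\in\{1,2,3\}$, with $p\nmid r$. Denote by $G'$ and $G^\tau{}'$ the simply-connected covers of $G$ and $G^{\tau,\circ}$, and by $T^\tau{}'\subset G^\tau{}'$ the preimage of $T^{\tau,\circ}$. Let $R$ be the root system of $G$, with coroot and coweight lattices $\check Q\subset\check P$. Equip $\mf h=\check P\otimes\mb R$ and its dual with the invariant form for which long roots have square length $2$.

For a weight $\chi$, finite or affine, $\bar\chi$ denotes its restriction to $\mf h^\tau$. Integral weights restrict to elements of $\bar P=X^*(T^\tau{}')$. The roots restrict to a possibly non-reduced root system $\bar R$ with Weyl group $W^\tau$, and the positive roots restrict to a positive system $\bar R^+$. In particular, no root restricts to zero. The fiber $\Delta_\alpha\subset R$ over $\alpha\in\bar R$ is a single $\tau$-orbit, whose size we denote by $d_\alpha$.

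For a coweight $\mu$, let $\bar\mu$ denote its class in the coinvariants $\check P_\tau$. Put
\[
N(\bar\mu)=\sum_{j=0}^{r-1}\tau^j\mu\in\mf h^\tau,\qquad
\iota(\bar\mu)=(\mu,\cdot)|_{\mf h^\tau}\in\bar P,\qquad
m_\alpha(\bar\mu)=\sum_{\beta\in\Delta_\alpha}\langle\beta,\mu\rangle .
\]
Since $\tau$ permutes bases of $\check P$ and $\check Q$, the maps $N$ and $\iota$ are injective, and $\check Q_\tau$ is a sublattice of finite index in $\check P_\tau$. We call $\nu\in\check P_\tau$ dominant if $m_\alpha(\nu)\geq0$ for all $\alpha\in\bar R^+$.

We recall the affine root system of $(G,\tau)$ from \cite[Chapters 6--8]{Kac}. Its simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\Lambda_i$ are indexed by $\hat I_\tau=I_\tau\sqcup\{o\}$, where $I_\tau$ indexes the simple roots of $G^\tau{}'$. Some $\Lambda_i$ has level one. The real roots are the $\alpha+n\delta$, where $\alpha\in\bar R$ and $n$ runs over one coset of $(r/d_\alpha)\mb Z$ in $\mb Z$, depending on $\alpha$. We view $\alpha+n\delta$ as the affine function $\alpha+n$ on $\mf h^\tau$. The positive real roots are those positive on the open fundamental alcove $\mathsf A$, whose closure contains $0$.

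Let $\tilde W=\check P_\tau\rtimes W^\tau$. We write its elements as $\varrho^\nu v$, where $\varrho^\nu$ translates $\mf h^\tau$ by $-N(\nu)$. Then $\tilde W=\Wa\rtimes\Omega$, where $\Wa=\check Q_\tau\rtimes W^\tau$ is generated by the $s_i$, and $\Omega$ permutes the simple roots. We write $\ell$ for the length and $\preceq$ for the Bruhat order. For an affine weight $\Lambda$ of level $c$,
\begin{equation}\label{eq_action}
\overline{\varrho^\nu v(\Lambda)}=v(\bar\Lambda)-c\,\iota(\nu),\qquad
\varrho^\nu(\alpha+n\delta)=\alpha+\Big(n+\frac r{d_\alpha}m_\alpha(\nu)\Big)\delta .
\end{equation}
This is \cite[(6.5.2)]{Kac}, because Kac's normalized form restricts to $\frac1r(\cdot,\cdot)$ on $\mf h^\tau$.

Let $\Inv(w)$ be the set of positive real roots that are negative on $w\mathsf A$. It has $\ell(w)$ elements. By \eqref{eq_action},
\begin{equation}\label{eq_inv}
\#\{\gamma\in\Inv(\varrho^\nu)\mid\bar\gamma=\alpha\}=\max(0,m_\alpha(\nu)).
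\end{equation}
In particular, $\ell(\varrho^\nu)$ is constant on $W^\tau$-orbits.

\subsection{Demazure operators without loop rotation}\label{sec_ring}
Let $\mc R=\mb Q[\bar P]$, a Laurent polynomial ring, and let $\mc F$ be its fraction field. The group $\tilde W$ acts on $\mc F$ through $W^\tau$, so translations act trivially. Let $\mc H=\bigoplus_{w\in\tilde W}\mc Fw$ be the skew group ring, with $wf=w(f)w$. For $\alpha\in\bar R$, a real root $\gamma$, and $w\in\tilde W$, put
\[
u_\alpha=\frac1{1-e^\alpha},\qquad u_\gamma=u_{\bar\gamma},\qquad U_w=\prod_{\gamma\in\Inv(w)}u_\gamma .
\]
Then $u_\alpha+u_{-\alpha}=1$, and \eqref{eq_inv} gives
\begin{equation}\label{eq_U}
U_\nu:=U_{\varrho^\nu}=\prod_{\alpha\in\bar R}u_\alpha^{\max(0,m_\alpha(\nu))}.
\end{equation}
Let $\mc B\subset\mc F$ be the $\mb Q$-subalgebra generated by the $u_\alpha$. It is $W^\tau$-stable.

\begin{lem}\label{lem_B}
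We have $\mc B\cap\mc R=\mb Q$. There is a $\mb Q$-algebra homomorphism $\epsilon:\mc B\to\mb Q$ with $\epsilon(u_\alpha)=1$ and $\epsilon(u_{-\alpha})=0$ for $\alpha\in\bar R^+$.
\end{lem}
\begin{proof}
Regard the $e^\chi$ as functions on $\mf h^\tau$, and let $\xi\in\mf h^\tau$ be regular. As $t\to+\infty$, $u_\alpha(t\xi)$ tends to $1$ if $\alpha(\xi)<0$, and to $0$ otherwise. Thus every element of $\mc B$ has a finite limit along the ray through $\xi$. For antidominant $\xi$, this limit defines $\epsilon$. On the other hand, a nonconstant element of $\mc R$ is unbounded along a generic ray on which one of its exponents is positive.
\end{proof}

For $i\in\hat I_\tau$, define
\[
\partial_i=u_{\alpha_i}(s_i-1),\qquad D_i=1+\partial_i=u_{-\alpha_i}+u_{\alpha_i}s_i .
\]
Thus $D_i$ is the usual Demazure operator with its coefficients restricted to $\mf h^\tau$. The $\partial_i$ satisfy the braid relations and $\partial_i^2=-\partial_i$, as they do before restriction \cite{KK}, \cite[Section 2.2]{LSS}. Also $\varsigma\partial_i\varsigma^{-1}=\partial_{\varsigma(i)}$ for $\varsigma\in\Omega$. We may therefore put $\partial_w=\partial_{i_1}\cdots\partial_{i_l}\varsigma$ for any reduced expression $w=s_{i_1}\cdots s_{i_l}\varsigma$.

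\begin{lem}\label{lem_tri}
For $w\in\tilde W$, we have $\partial_w\in U_ww+\sum_{x\prec w}\mc B\,U_xx$.
\end{lem}
\begin{proof}
If $s_ix\succ x$, then $\Inv(s_ix)=\{\alpha_i\}\sqcup s_i\Inv(x)$. Together with $(u_{\alpha_i}s_i)^2=u_{\alpha_i}u_{-\alpha_i}$, this gives
\[
u_{\alpha_i}s_i\cdot U_xx=
\begin{cases}
U_{s_ix}\,s_ix&\text{if }s_ix\succ x,\\
u_{\alpha_i}u_{-\alpha_i}U_{s_ix}\,s_ix&\text{if }s_ix\prec x.
\end{cases}
\]
Since $\partial_i=u_{\alpha_i}s_i-u_{\alpha_i}$, the lemma follows by induction on $\ell(w)$.
\end{proof}

For a finite set $E\subset\tilde W$, put
\[
{\downarrow}E=\{x\in\tilde W\mid x\preceq w\text{ for some }w\in E\},\qquad
D_E=\sum_{x\in{\downarrow}E}\partial_x .
\]

\begin{lem}\label{lem_DE}
We have $D_iD_E=D_{E\cup s_iE}$ and $D_ED_i=D_{E\cup Es_i}$. In particular, $D_w:=D_{\{w\}}$ equals $D_{i_1}\cdots D_{i_l}\varsigma$ for any reduced expression $w=s_{i_1}\cdots s_{i_l}\varsigma$.
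\end{lem}
\begin{proof}
The product $D_i\partial_x$ is $\partial_x+\partial_{s_ix}$ if $s_ix\succ x$, and is $0$ otherwise. The set $S={\downarrow}E$ contains the shorter member of every pair $\{x,s_ix\}$ that it meets. Hence $D_iD_E=\sum_{x\in S\cup s_iS}\partial_x$. By the subword property, $S\cup s_iS={\downarrow}(E\cup s_iE)$. The second identity is symmetric.
\end{proof}

For $h=\sum f_ww\in\mc H$ and an integral affine weight $\Lambda$, set
\[
h(\Lambda)=\sum_w f_w\,e^{\overline{w\Lambda}}\in\mc F .
\]
Then $D_w(\Lambda)$ and $\partial_w(\Lambda)$ are obtained by applying the usual operators to $e^\Lambda$ and restricting the result to $\mf h^\tau$. In particular, they lie in $\mc R$.

\section{The refined coherence conjecture}

We state the theorem in Section \ref{sec_state}. The next three subsections carry out the three steps described in the introduction, and Section \ref{sec_proof} combines them.

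\subsection{Statement of theorem}\label{sec_state}
From now on, assume also that $p\nmid|\pi_1(G)|$. For $\emptyset\neq Y\subset\hat I_\tau$, let $\Fl_Y$ be the quotient of the loop group $G((z))^\tau$ by the standard parahoric subgroup with Weyl group $W_{\breve Y}=\langle s_i\mid i\notin Y\rangle$. Let $e_0$ be its base point and $\mc I$ the Iwahori subgroup. For $w\in X_*(T)_\tau\rtimes W^\tau$, the Schubert variety $\Flb_{Y,w}$ is the closure of $\mc I\dot we_0$. Unions of Schubert varieties carry the reduced structure. For a dominant $\mu\in X_*(T)$, put
\[
\mc A_Y(\bar\mu)=\bigcup_{v\in W^\tau}\Flb_{Y,\varrho^{v\bar\mu}}\subset\Fl_Y,\qquad
\Grb_{G,\mu}=\overline{G[[z]]z^\mu e_0}\subset\Gr_G .
\]

Let $\varsigma_\kappa$ be the length zero element with $\varrho^{\bar\mu}\in\Wa\varsigma_\kappa$. The coset $\Wa\varsigma_\kappa$ maps bijectively onto a coset of $\Wa$ in $\tilde W$, preserving the Bruhat order and the action on weights. We identify the two cosets. The variety $\mc A_Y(\bar\mu)$ lies in the component $\Fl_Y^\kappa=\dot\varsigma_\kappa\Fl_Y^\circ$, and the neutral component $\Fl^\circ_Y$ is the partial affine flag variety of $G'$ \cite[Section 6]{PR}.

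Let $\Lambda=\sum_{i\in Y}n_i\Lambda_i$ with positive integers $n_i$. Let $c$ be its level and $\lambda=\bar\Lambda$. This weight defines an ample line bundle $\ms L(\Lambda)$ on $\Fl_Y^\circ$ \cite[Section 10]{PR}, whose translate to $\Fl_Y^\kappa$ is denoted by $\ms L(\Lambda)_\kappa$. The case $\tau=\id$, $Y=\{o\}$, $\Lambda=\Lambda_o$ defines $L$ on $\Gr_G$. Since $G^\tau{}'$ is semisimple and simply-connected, each of these line bundles has a unique $G^\tau{}'$-linearization. By uniqueness, the resulting actions are those used in \cite{HY}.

Finally, let $\vartheta$ be a rational interior point of the facet of type $Y$, and let $G'_\vartheta$ be its centralizer in $G^\tau{}'$. This is the standard Levi subgroup with simple roots $\alpha_i$, $i\in I_\tau\setminus Y$. The weight $\lambda$ vanishes on its coroots, and so is a character of $G'_\vartheta$.

\begin{thm}\label{thm_main}
Suppose that $p=0$, or that $p$ divides neither $r$ nor $|\pi_1(G)|$.
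\begin{enumerate}
\item As representations of $T^\tau{}'$,
\[
H^0(\mc A_Y(\bar\mu),\ms L(\Lambda)_\kappa)\simeq H^0(\Grb_{G,\mu},L^c)\otimes\rk_{-\lambda}.
\]
\item If $p=0$, the two sides are isomorphic as representations of $G'_\vartheta$.
\end{enumerate}
\end{thm}

\subsection{Characters of unions of Schubert varieties}\label{sec_char}
We write $\ch$ for the $T^\tau{}'$-character. We shall use the following classical result.

\begin{thm}\label{thm_classical}
Let $G$ be simply-connected.
\begin{enumerate}
\item For $w\in\Wa$, we have $\ch H^0(\Flb_{Y,w},\ms L(\Lambda))^\vee=D_w(\Lambda)$.
\item If $X$ and $X'$ are finite unions of Schubert varieties in $\Fl_Y$, then the scheme $X\cap X'$ is reduced and $H^1(X,\ms L(\Lambda))=0$.
\end{enumerate}
\end{thm}

For Kac--Moody flag varieties, (1) is the Demazure character formula, and (2) is the standard consequence of compatible Frobenius splitting \cite[Sections 1.2 and 1.6]{BK}. See \cite{Ku} for (1) in characteristic zero, and \cite{Ma,Li} and \cite[Section 6]{LLM} for arbitrary characteristic. The identification of $\Fl_Y$ with a Kac--Moody flag variety is due to Faltings \cite{Fa} and Pappas--Rapoport \cite[Theorem 0.3, Sections 9.f and 9.h]{PR}.

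\begin{prop}\label{prop_char}
Let $E\subset\Wa\varsigma_\kappa$ be finite and nonempty, and let $X_E=\bigcup_{w\in E}\Flb_{Y,w}$. Then $\ch H^0(X_E,\ms L(\Lambda)_\kappa)^\vee=D_E(\Lambda)$.
\end{prop}
\begin{proof}
Write $\varsigma=\varsigma_\kappa$. Conjugation by $\dot\varsigma$ preserves $\mc I$ and permutes the Dynkin nodes. Hence $g\mapsto g\dot\varsigma e_0$ identifies the flag variety of $G'$ of type $\varsigma(Y)$ equivariantly with $\Fl_Y^\kappa$. It matches $X_{E\varsigma^{-1}}$ with $X_E$, and $\ms L(\varsigma\Lambda)$ with $\ms L(\Lambda)_\kappa$. Since $D_E(\Lambda)=D_{E\varsigma^{-1}}(\varsigma\Lambda)$, we may assume that $G=G'$ and $\varsigma=1$.

We may also assume that $E={\downarrow}E$, and we induct on $|E|$. If $E$ has a largest element, apply Theorem \ref{thm_classical}(1). Otherwise $E=E_1\cup E_2$ for proper subsets with $E_j={\downarrow}E_j$. A coset of $W_{\breve Y}$ meets $E_j$ exactly when its shortest element lies in $E_j$. Thus $X_{E_1}\cap X_{E_2}=X_{E_1\cap E_2}$ as sets. By Theorem \ref{thm_classical}(2), this holds as schemes, and the sequence of sections of $\ms L(\Lambda)$
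\[
0\to H^0(X_E)\to H^0(X_{E_1})\oplus H^0(X_{E_2})\to H^0(X_{E_1\cap E_2})\to0
\]
is exact. Since $D_E=D_{E_1}+D_{E_2}-D_{E_1\cap E_2}$, the induction is complete.
\end{proof}

\subsection{The operator of an admissible set}\label{sec_central}
For a dominant $\eta\in\check P_\tau$, put
\[
E_\eta=\{\varrho^{v\eta}\mid v\in W^\tau\},\qquad Z^\tau_\eta=D_{E_\eta}.
\]
Thus ${\downarrow}E_\eta$ is the admissible set of $\eta$. Since $E_\eta$ is a conjugacy class, $s_iE_\eta=E_\eta s_i$. Lemma \ref{lem_DE} now gives
\begin{equation}\label{eq_comm}
\partial_iZ^\tau_\eta=Z^\tau_\eta\partial_i\qquad\text{for all }i\in\hat I_\tau .
\end{equation}
We shall see that this forces $Z^\tau_\eta$ to involve only translations.

\begin{lem}\label{lem_extend}
For every $w\in\tilde W$, there is $x\in\Wa$ such that $\ell(wx)=\ell(w)+\ell(x)$ and $wx$ is the shortest element of $wxW^\tau$.
\end{lem}
\begin{proof}
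Choose a rational point $a\in\mathsf A$. Then choose $t>0$ and $\nu\in\check Q_\tau$ with $N(\nu)=t(a-wa)$. Let $y$ be the shortest element of $\varrho^\nu wW^\tau$, so that $y(0)=w(0)+t(wa-a)$. If $\gamma\in\Inv(w)$, then $\gamma(w(0))\leq0$ and $\gamma(wa)<0<\gamma(a)$. Hence
\[
\gamma(y(0))=\gamma(w(0))+t\big(\gamma(wa)-\gamma(a)\big)<0 .
\]
This shows that $\Inv(w)\subset\Inv(y)$. Therefore exactly $\ell(y)-\ell(w)$ walls separate $w\mathsf A$ from $y\mathsf A$, and we can take $x=w^{-1}y\in\Wa$.
\end{proof}

\begin{thm}\label{thm_central}
We have $Z^\tau_\eta=\sum_{\nu\in\check P_\tau}f_\nu\varrho^\nu$, where $f_\nu\in\mc F$ and $v(f_\nu)=f_{v\nu}$ for $v\in W^\tau$. Consequently, for every integral weight $\Lambda$ of level $c$,
\begin{equation}\label{eq_level}
Z^\tau_\eta(\Lambda)=e^{\bar\Lambda}\sum_\nu f_\nu\,e^{-c\,\iota(\nu)}.
\end{equation}
\end{thm}
\begin{proof}
Define the additive map $\pr:\mc H\to\mc H$ by $\pr(f\varrho^\nu v)=f\varrho^\nu$. Its kernel $J$ consists of the elements whose coefficients sum to zero on each coset $wW^\tau$. It is a left ideal, and it contains $\partial_i$ for $i\in I_\tau$. Write
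\[
Z=Z^\tau_\eta,\qquad Z_0=\pr(Z)=\sum_\nu f_\nu\varrho^\nu,\qquad h=Z-Z_0\in J .
\]
For $i\in I_\tau$, equation \eqref{eq_comm} gives $\partial_iZ_0=Z\partial_i-\partial_ih\in J$. Hence $(s_i-1)Z_0\in J$, which says that $s_i(f_\nu)=f_{s_i\nu}$ for all $\nu$. So $Z_0$ commutes with $W^\tau$. It also commutes with $\mc F$ and with all translations, because translations act trivially on $\mc F$. Thus $Z_0$ is central in $\mc H$. By \eqref{eq_comm} again,
\begin{equation}\label{eq_inJ}
h\partial_x=\partial_xh\in J\qquad\text{for all }x\in\Wa .
\end{equation}

Suppose that $h\neq0$. Let $gw$ be a nonzero term of $h$ with $\ell(w)$ maximal, and choose $x$ as in Lemma \ref{lem_extend}. By Lemma \ref{lem_tri}, $h\partial_x$ is a sum of multiples of elements $w'x'$ with $\ell(w')\leq\ell(w)$ and $x'\preceq x$. These have length at most $\ell(wx)$. So $w'x'\in wxW^\tau$ forces $w'x'=wx$ and $x'=x$. The coefficients of $h\partial_x$ on the coset $wxW^\tau$ therefore sum to $g\,w(U_x)\neq0$. This contradicts \eqref{eq_inJ}, so $Z=Z_0$.

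Formula \eqref{eq_level} follows from \eqref{eq_action}.
\end{proof}

\subsection{Comparison of twisted and untwisted operators}\label{sec_fold}
This subsection is needed only for the twisted case of Theorem \ref{thm_main}.

\begin{prop}\label{prop_four}
For any $\tau$, possibly trivial, the coefficients $f_\nu$ of $Z^\tau_\eta$ satisfy:
\begin{enumerate}
\item[(a)] $v(f_\nu)=f_{v\nu}$ for $v\in W^\tau$, and $f_\nu=0$ unless $\nu\in\eta+\check Q_\tau$;
\item[(b)] $f_\nu\in\mc B\,U_\nu$;
\item[(c)] $\sum_\nu f_\nu e^{-c\,\iota(\nu)}\in\mc R$ for every integer $c\geq0$;
\item[(d)] $\epsilon(f_\eta)=1$, and $\epsilon(f_\nu)=0$ for $\nu\neq\eta$.
\end{enumerate}
\end{prop}
\begin{proof}
Properties (a) and (b) follow from Theorem \ref{thm_central} and Lemma \ref{lem_tri}, since $E_\eta\subset\Wa\varrho^\eta$. Property (c) follows from \eqref{eq_level}, as there are integral weights of every level.

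For (d), apply $\epsilon$ coefficientwise to elements of $\bigoplus_x\mc Bx$. We have
\[
xD_i=u_{-x\alpha_i}\,x+u_{x\alpha_i}\,xs_i ,
\]
and $\epsilon$ sends one of these two coefficients to $1$ and the other to $0$. By induction on $\ell(w)$, $\epsilon(D_w)$ is a single element of $\tilde W$ for every $w$.

Now let $w$ be the largest element of the double coset $E_\eta W^\tau=W^\tau\varrho^\eta W^\tau$, and let $w_0$ be the longest element of $W^\tau$. Lemma \ref{lem_DE} gives $Z^\tau_\eta D_{w_0}=D_w$. Since $D_{w_0}\in1+J$, we get $Z^\tau_\eta=\pr(D_w)$. Hence $\epsilon(Z^\tau_\eta)$ is a single translation. To identify it, note that all elements of $E_\eta$ have the same length, so $f_\eta=U_\eta$ by Lemma \ref{lem_tri}. As $\eta$ is dominant, \eqref{eq_U} gives $\epsilon(f_\eta)=1$.
\end{proof}

\begin{prop}\label{prop_unique}
Let $r>1$. Only one finitely supported family $(f_\nu)_{\nu\in\check P_\tau}$ satisfies \textup{(a)--(d)}.
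\end{prop}
\begin{proof}
Let $(g_\nu)$ be the difference of two such families, and suppose that its support $\Sigma$ is nonempty. Choose $\nu\in\Sigma$ with $|\iota(\nu)|$ maximal. By (a), we may take $\nu$ dominant. By (b), $g_\nu=bU_\nu$ with $0\neq b\in\mc B$. Since $\epsilon(U_\nu)=1$, property (d) gives $\epsilon(b)=0$. We shall prove that $b\in\mc R$. Lemma \ref{lem_B} then shows that $b$ is constant, so $b=\epsilon(b)=0$, a contradiction.

By (c), $\sum_{\nu'}g_{\nu'}q(e^{-\iota(\nu')})\in\mc R$ for every polynomial $q\in\mc R[t]$. The choice $q(t)=\prod_{\nu'\in\Sigma\setminus\{\nu\}}(t-e^{-\iota(\nu')})$ gives, after division by a unit,
\begin{equation}\label{eq_vdm}
b\,U_\nu\,\Pi\in\mc R,\qquad\text{where }\ \Pi=\prod_{\nu'\in\Sigma\setminus\{\nu\}}\big(1-e^{\iota(\nu-\nu')}\big).
\end{equation}
The ring $\mc R$ is factorial, and $b$ can have poles only at primes dividing the denominator of some $u_\alpha$. Fix such a prime $\pi$. By \eqref{eq_vdm}, it suffices to show that
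\begin{equation}\label{eq_ord}
\ord_\pi\Pi\leq-\ord_\pi U_\nu .
\end{equation}

For $\chi\neq0$, the element $1-e^\chi$ is squarefree, and it is coprime to $1-e^{\chi'}$ unless $\chi$ and $\chi'$ are proportional. Thus there is a unique indivisible $\alpha\in\bar R^+$ with $\pi\mid1-e^{2\alpha}$. Put $n=2(\alpha,\iota(\nu))/(\alpha,\alpha)\geq0$.

Since $r>1$, the system $R$ is simply-laced, and $\iota(\check Q_\tau)$ is the root lattice of $\bar R$. This lattice meets $\mb R\alpha$ in $\mb Z\alpha$. So, by (a), a factor of $\Pi$ divisible by $\pi$ has $\iota(\nu')=\iota(\nu)-j\alpha$ for some nonzero integer $j$. The inequality
\[
0\geq|\iota(\nu')|^2-|\iota(\nu)|^2=j(j-n)|\alpha|^2
\]
gives $1\leq j\leq n$. As $\iota$ is injective,
\begin{equation}\label{eq_count}
\ord_\pi\Pi\leq\#\{1\leq j\leq n\mid\pi\text{ divides }1-e^{j\alpha}\}.
\end{equation}

We compare this with \eqref{eq_U}. Under the invariant form, $\alpha$ is the average of the roots in $\Delta_\alpha$, so $m_\alpha(\nu)=d_\alpha(\alpha,\iota(\nu))$. There are two cases.

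If $2\alpha\notin\bar R$, the roots in $\Delta_\alpha$ are mutually orthogonal. Then $(\alpha,\alpha)=2/d_\alpha$ and $m_\alpha(\nu)=n$. Here $\pi$ divides $1-e^\alpha$, so $-\ord_\pi U_\nu=n$, and \eqref{eq_ord} follows.

If $2\alpha\in\bar R$, then $\Delta_\alpha=\{\beta,\tau\beta\}$ and $\Delta_{2\alpha}=\{\beta+\tau\beta\}$ for some $\beta$. Then $(\alpha,\alpha)=1/2$ and $m_\alpha(\nu)=m_{2\alpha}(\nu)=n/2$. If $\pi$ divides $1-e^\alpha$, we again have $-\ord_\pi U_\nu=n$. Otherwise $\pi$ divides $1+e^\alpha$. In that case $-\ord_\pi U_\nu=n/2$, and only even $j$ contribute to \eqref{eq_count}. This proves \eqref{eq_ord}.
\end{proof}

We now apply the constructions of Section \ref{sec_op} to both $(G,\id)$ and $(G,\tau)$, and mark the objects of the former by a superscript $\id$. Since no root restricts to zero, the map $e^\chi\mapsto e^{\bar\chi}$ extends to a $W^\tau$-equivariant ring homomorphism
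\[
\res:\mc R^{\id}[u_\beta\mid\beta\in R]\to\mc F,\qquad u_\beta\mapsto u_{\bar\beta}.
\]
It maps $\mc B^{\id}$ to $\mc B$.

\begin{thm}\label{thm_fold}
Let $\mu\in\check P$ be dominant, and write $Z^{\id}_\mu=\sum_{\xi\in\check P}f_\xi\varrho^\xi$. Then
\[
Z^\tau_{\bar\mu}=\sum_{\xi\in\check P}\res(f_\xi)\,\varrho^{\bar\xi}.
\]
\end{thm}
\begin{proof}
We may assume that $r>1$. The $f_\xi$ satisfy (a)--(d) for $(G,\id)$. By Proposition \ref{prop_unique}, it suffices to check that the family $\big(\sum_{\bar\xi=\nu}\res f_\xi\big)_\nu$ satisfies (a)--(d) for $(G,\tau)$, with $\eta=\bar\mu$.

Property (a) holds because $\res$ is $W^\tau$-equivariant and $\mu+\check Q$ maps to $\bar\mu+\check Q_\tau$. For (b), the inequality
\[
\sum_{\beta\in\Delta_\alpha}\max(0,\langle\beta,\xi\rangle)\geq\max(0,m_\alpha(\bar\xi))
\]
and \eqref{eq_U} show that $\res U^{\id}_\xi\in\mc B\,U_{\bar\xi}$. Property (c) holds because $\iota^{\id}(\xi)$ restricts to $\iota(\bar\xi)$. Finally, positive roots restrict to positive roots, so $\epsilon\circ\res=\epsilon^{\id}$ on $\mc B^{\id}$. This gives (d).
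\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}
Write $Z^{\id}_\mu=\sum_\xi f_\xi\varrho^\xi$. The orbit $G[[z]]z^\mu e_0$ is the union of the Iwahori orbits of the points $z^{v\mu}e_0$, $v\in W$. Hence $\Grb_{G,\mu}$ is the variety $X_{E_\mu}$ for $(G,\id)$ and $Y=\{o\}$. Proposition \ref{prop_char} and \eqref{eq_level}, applied to $(G,\id)$ and $c\Lambda_o$, give
\[
\ch H^0(\Grb_{G,\mu},L^c)^\vee=\res\big(Z^{\id}_\mu(c\Lambda_o)\big)=\sum_\xi\res(f_\xi)\,e^{-c\,\iota(\bar\xi)}.
\]
The same two results for $(G,\tau)$, together with Theorem \ref{thm_fold}, give
\[
\ch H^0(\mc A_Y(\bar\mu),\ms L(\Lambda)_\kappa)^\vee=Z^\tau_{\bar\mu}(\Lambda)=e^\lambda\sum_\xi\res(f_\xi)\,e^{-c\,\iota(\bar\xi)}.
\]
A representation of a torus is determined by its character, so dualizing proves (1).

For (2), let $i\notin Y$ and $E=E_{\bar\mu}$. The minimal parahoric subgroup $\mc I\cup\mc Is_i\mc I$ maps $X_E$ into
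\[
X_{E\cup s_iE}=X_{E\cup Es_i}=X_E,
\]
where the last equality holds because $s_i\in W_{\breve Y}$. Thus $\mc A_Y(\bar\mu)=X_E$ is stable under the root subgroups of $\pm\alpha_i$ for $i\in I_\tau\setminus Y$, and hence under $G'_\vartheta$. Both sides of (1) are therefore representations of the connected reductive group $G'_\vartheta$. They have the same character, so they are isomorphic when $p=0$. \qed

\section{Application to affine Demazure modules}\label{sec_app}

Let $\rk=\mb C$ and let $G$ be adjoint. For $\nu\in W^\tau\bar\mu$, let $D^\tau(\Lambda,\nu)$ be the Demazure submodule of the integrable module $V(\varsigma_\kappa\Lambda)$ with extremal weight $\varrho^\nu\Lambda$. Let $D(c,\mu)=D^{\id}(c\Lambda_o,\mu)$. We recover \cite[Theorem 5.5]{HY}, by the same deduction as in that paper.

\begin{cor}
As modules over the Lie algebra of $G'_\vartheta$,
\[
\sum_{v\in W^\tau}D^\tau(\Lambda,v\bar\mu)\simeq D(c,\mu)\otimes\mb C_\lambda .
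\]
\end{cor}
\begin{proof}
The module $V(\varsigma_\kappa\Lambda)$ and its Demazure submodules are dual to the spaces of sections over $\Fl_Y^\kappa$ and its Schubert varieties \cite{Ku,Ma}. Every section over $\mc A_Y(\bar\mu)$ extends to $\Fl_Y^\kappa$ \cite{Li,LLM}. It vanishes exactly when it vanishes on each $\Flb_{Y,\varrho^{v\bar\mu}}$. So the left side is dual to $H^0(\mc A_Y(\bar\mu),\ms L(\Lambda)_\kappa)$, and Theorem \ref{thm_main}(2) applies.
\end{proof}

\appendix
\section{Examples}\label{sec_ex}

\subsection{Untwisted case}
Let $G=\mathrm{PGL}_2$, with positive root $\alpha=2\omega$, and let $\mu=\check\omega$. Then $\varrho^\mu=s_1\varsigma$ and $\varrho^{-\mu}=s_o\varsigma$, where $\varsigma$ generates $\Omega$. Hence
\[
Z^{\id}_\mu=(1+\partial_1+\partial_o)\varsigma
=(1-u_\alpha-u_{-\alpha})\varsigma+u_\alpha\varrho^\mu+u_{-\alpha}\varrho^{-\mu}.
\]
The first term vanishes, as Theorem \ref{thm_central} predicts. For every $\Lambda$ of level $c\geq0$, we obtain
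\[
Z^{\id}_\mu(\Lambda)=e^\lambda\big(e^{-c\omega}+e^{(2-c)\omega}+\cdots+e^{c\omega}\big).
\]

\subsection{Twisted case}
Let $G=\mathrm{PGL}_3$, with simple roots $\beta_1,\beta_2$, and let $r=2$ and $\mu=\check\omega_1$. Here $\Grb_{G,\mu}=\mb P^2$, and
\[
Z^{\id}_\mu=u_{\beta_1}u_{\beta_1+\beta_2}\,\varrho^{\check\omega_1}
+u_{-\beta_1}u_{\beta_2}\,\varrho^{\check\omega_2-\check\omega_1}
+u_{-\beta_2}u_{-\beta_1-\beta_2}\,\varrho^{-\check\omega_2}.
\]
Both simple roots restrict to the same root $\alpha$. The twisted simple roots are $\alpha_1=\alpha$ and $\alpha_o=\delta-2\alpha$, and $E_{\bar\mu}=\{s_1s_o,s_os_1\}$. Direct expansion gives
\[
Z^\tau_{\bar\mu}=D_1D_o+D_oD_1-D_1-D_o+1
=u_\alpha u_{2\alpha}\,\varrho^{\bar\mu}+u_{-\alpha}u_\alpha+u_{-\alpha}u_{-2\alpha}\,\varrho^{-\bar\mu},
\]
in agreement with Theorem \ref{thm_fold}.

\end{document}
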